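\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}{Definition}

\title[The length spectrum without Dehn filling]{The length spectrum of random hyperbolic 3-manifolds without Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roig-Sanchis showed that the length spectrum of a random gluing of truncated tetrahedra converges to a Poisson point process with an explicit intensity. We give a short proof of this theorem. The hyperbolic metric is built directly on the given tetrahedra, and a packing inequality matches its short geodesics with cycles of the dual graph. The hyperbolicity of these manifolds, due to Petri and Raimbault, is reproved along the way.
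\end{abstract}

\maketitle

\section{Introduction}

The short cycles of a large random regular graph obey a Poisson law \cite{Bol}. One expects the same of the short closed geodesics of a hyperbolic manifold assembled at random from identical pieces. For the surfaces of Brooks and Makover \cite{BM}, the passage from cycles to geodesics was carried out by Petri \cite{Pet}.

In dimension three, Petri and Raimbault \cite{PR} introduced a random manifold $M_n$ made of $n$ truncated tetrahedra. They proved that it is hyperbolic with totally geodesic boundary asymptotically almost surely (a.a.s.), that is, with probability tending to $1$. Roig-Sanchis \cite{RS} then found the limit of its \emph{primitive length spectrum}, the multiset of lengths of its unoriented primitive closed geodesics. Both arguments reach $M_n$ by Dehn filling a cusped manifold, and have to control how the metric changes in the process. Here we work in $M_n$ throughout.

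\subsection{Main result}
In $\mathrm{PSL}(2,\mathbb C)$, let
\[
S=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\theta=\begin{pmatrix}0&i\\i&1\end{pmatrix}.
\]
The element $\theta$ has order $3$. A \emph{word} of length $k\geq3$ is an element $w$ of $(\Z/3\Z)^k$. We put
\[
A_w=S\theta^{w_1}\cdots S\theta^{w_k},\qquad
l(w)=2\re\cosh^{-1}(\tr A_w/2),
\]
so that $l(w)$ is the translation length of $A_w$, and we define
\begin{equation}\label{intensity}
\lambda=\sum_{k\geq3}\frac1{2k}\sum_{w\in(\Z/3\Z)^k\setminus\{0\}}\delta_{l(w)}.
\end{equation}
This is the intensity of \cite{RS}, as we check in Section \ref{growthsec}.

\begin{theorem}[Roig-Sanchis]\label{main}
The measure $\lambda$ is locally finite. The manifold $M_n$ is a.a.s.\ hyperbolic with totally geodesic boundary, and its primitive length spectrum converges in distribution, as $n\to\infty$, to the Poisson point process on $\R_{\geq0}$ of intensity $\lambda$.
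\end{theorem}

Let $C_{[a,b]}(M_n)$ count the primitive closed geodesics with length in $[a,b]$. The convergence is equivalent to the following: the counts over finitely many disjoint intervals, whose endpoints are not atoms of $\lambda$, converge jointly to independent Poisson variables of means $\lambda([a,b])$. For arbitrary closed intervals the same limit holds after widening them by any sufficiently small $\epsilon>0$. The reformulation by intervals in \cite[Section 4.3]{RS} does not mention endpoints. It has to be read in this way, since it is false otherwise (Appendix \ref{app}).

\subsection{Structure and ideas of the proof}
The first step is combinatorial. A cycle of the dual graph carries a word, which records one twist for each face crossed. The twists are independent and uniform, so the Poisson law for cycles with given words follows from the classical one for cycles.

The second step matches cycles with geodesics. We take the lengths of the edges of $M_n$ as unknowns, and ask for total angle $2\pi$ around each edge. The Poincar\'e--Miranda theorem gives a solution. In it, edges of large valence are short, so the holonomy of a short cycle with word $w\ne0$ is close to $A_w$. Next, the boundary planes of the universal cover bound disjoint discs at infinity. This forces a short geodesic to have only boundedly many tetrahedra nearby, and these span a single cycle. That one fact shows that no geodesic is missed, that none is counted twice, and that those we count are primitive.

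The proof in \cite{RS}, the only earlier one we know of, fills the cusps in three stages according to their size. It uses Andreev's theorem, the bilipschitz and tube estimates of Futer, Purcell and Schleimer \cite{FPS1,FPS2}, and the edge statistics of \cite{PR}. We need none of these, and we assume no result of \cite{PR} or \cite{RS}. Beyond standard probability and hyperbolic geometry, we use only Theorems \ref{bollobas} and \ref{miranda} below.

\subsection{Organisation}
Section \ref{model} describes the model, and Sections \ref{step1} and \ref{step2} carry out the two steps. The appendix only concerns the remark on endpoints, and is not part of the proof.

\subsection{Notes and references}
The matrices $S,\theta$, the coding of cycles by words, and the use of the fact that short cycles are far apart come from \cite{RS}, which follows \cite{BM,Pet}. The comparison with the ideal octahedron appears in \cite{CFMP,PR}. The integer matrices of Section \ref{blocks} are familiar from Apollonian packings \cite{GLMWY}.

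Solving for the edge lengths goes back to Luo \cite{Luo}, and the angle formula \eqref{angle}, with its extension to zero lengths, is in Luo--Yang \cite{LY}. Trapping the lengths in a box is the method of Feng, Ge and Hua \cite{FGH}, who ran a combinatorial Ricci flow on triangulations with all valences at least $10$. Uemura \cite{Uem} states a general box criterion and uses boxes that depend on the valences. Feng, Lin and Wu \cite{FLW} treat all valences at least $7$, with lengths comparable to the inverse of the valence. These results do not cover $M_n$, which has an edge of valence $3$ with probability bounded away from $0$. Proposition \ref{metric} adapts the box argument to isolated edges of small valence. Finally, the disjoint discs in Lemma \ref{packing} are those behind Basmajian's identity \cite{Bas}.

\section{Random manifolds: The probabilistic model}\label{model}

A \emph{gluing} is obtained from finitely many oriented truncated tetrahedra by pairing their hexagons, and identifying each pair in one of the three orientation-reversing ways. It is a compact oriented $3$-manifold whose boundary is made of the triangles. From now on \emph{tetrahedron} means truncated tetrahedron and \emph{face} means hexagon. The \emph{edges} of a tetrahedron are the six segments where two faces meet. The \emph{valence} of an edge of the gluing is the number of edges of tetrahedra identified to form it. The \emph{dual graph} has a vertex for each tetrahedron and an arc for each pair of faces. A \emph{cycle} is a simple closed path in it, with no preferred starting point or direction.

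Choose a gluing of $n$ labelled tetrahedra uniformly at random. Its dual graph follows the $4$-regular configuration model. The manifold $M_n$ is this gluing conditioned on the dual graph being simple.

\begin{theorem}[Bollob\'as \cite{Bol}]\label{bollobas}
Fix $K$. In the $4$-regular configuration model, the numbers of cycles of lengths $k=1,\dots,K$ converge jointly in distribution to independent Poisson variables of means $3^k/(2k)$.
\end{theorem}

In particular, the probability of being simple has a positive limit, and the conditioning does not change the limit law for $k\geq3$.

\begin{defi}
A gluing is \emph{$N$-sparse} if its dual graph is simple and every connected subgraph with at most $N$ vertices contains at most one cycle.
\end{defi}

\begin{lemma}\label{sparse}
For each fixed $N$, the gluing $M_n$ is a.a.s.\ $N$-sparse.
\end{lemma}

\begin{proof}
A connected graph with $v$ vertices and two cycles has $e>v$ arcs. Its expected number of copies in the configuration model is $O(n^{v-e})=O(1/n)$. There are finitely many such graphs to exclude, and we condition on an event of probability bounded below.
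\end{proof}

\section{Proof step 1: The words of the cycles}\label{step1}

In this section we describe the hyperbolic building blocks, attach a word to each cycle, and find the limit law of these words.

\subsection{Tetrahedra and the octahedron}\label{blocks}
We view $\HH^3$ as a sheet of the hyperboloid $\langle y,y\rangle=-1$ in $\R^{3,1}$. For $s=(s_{ij})_{0\leq i<j\leq3}\in[0,\infty)^6$, put $c_{ij}=c_{ji}=\cosh s_{ij}$. Let $\Gamma(s)$ be the symmetric matrix with diagonal entries $1$ and other entries $-c_{ij}$.

Suppose that $\Gamma(s)$ has signature $(3,1)$. It is then the Gram matrix of a basis $v_0,\dots,v_3$ of $\R^{3,1}$. The vector $\sum v_i$ has negative product with each $v_i$, so it is timelike. After changing all signs if necessary, a positive multiple of it lies in $\HH^3$. We call this point the \emph{centre} of
\[
T(s)=\Big\{y=\sum t_iv_i\in\HH^3:\ t_i\geq0\text{ and }\langle y,v_i\rangle\leq0\text{ for all }i\Big\}.
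\]
When all $s_{ij}$ are positive, this is the usual compact hyperbolic truncated tetrahedron \cite[Section 4]{LY}. Its triangles lie in the planes $\Pi_i=v_i^\perp$ and are orthogonal to the adjacent faces. Its face $ijk$ is a right-angled hexagon in the span of $v_i,v_j,v_k$, and its edge $ij$ has length $s_{ij}$.

At $s=0$ the edges shrink to ideal points, and $O=T(0)$ is the regular ideal octahedron. To place it in the upper half-space, identify $\R^{3,1}$ with the space of equations of circles $a|z|^2+b\re z+c\im z+d$, with the quadratic form $b^2+c^2-4ad$. The vectors
\[
v_0=\im z-|z|^2,\quad v_1=\im z-1,\quad v_2=-\im z,\quad v_3=\im z-|z-1|^2
\]
have Gram matrix $\Gamma(0)$. The faces $012$ and $123$ of $O$ are the ideal triangles $(0,i,\infty)$ and $(1,1+i,\infty)$. The vector $u=v_3-v_0-v_1-v_2=2\re z$ is normal to the first one. Now $\theta$ is the rotation $0\mapsto i\mapsto\infty\mapsto0$ of that face, and $S$ is the translation by $1$. So $\theta$ fixes $u$ and acts by $v_0\mapsto v_1\mapsto v_2\mapsto v_0$, while $S$ acts as $I+E$, where
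\begin{equation}\label{E}
Ev_0=v_1+v_2+u,\qquad Ev_1=Ev_2=0,\qquad Eu=2v_1+2v_2.
\end{equation}

\subsection{Cycles and words}\label{words}
Consider a gluing with simple dual graph. Give each cycle a starting point and a direction, by a rule depending only on the graph. Let $T_1,\dots,T_k$ be the tetrahedra of a cycle $\sigma$, with indices modulo $k$. There is exactly one way to number the triangles of $T_m$ by $0,1,2,3$ so that $\sigma$ enters through the face $012$, leaves through the face $123$, and the orientation agrees with that of $O$. We call the edge $12$, common to these two faces, the \emph{hinge} of $\sigma$ in $T_m$.

The three isometries $S\theta^j$ carry the face $012$ of $O$ onto its face $123$, and they induce the three orientation-reversing identifications. So the entry face of $T_{m+1}$ is glued to the exit face of $T_m$ according to $S\theta^{w_m}$, for a unique $w_m\in\Z/3\Z$. This defines the word $w(\sigma)$.

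We call $\sigma$ \emph{twisted} if $w(\sigma)\neq0$. Note that $w_m=0$ exactly when the hinges in $T_m$ and $T_{m+1}$ are matched by this gluing. An untwisted cycle therefore runs around an edge, and is null-homotopic.

\begin{lemma}\label{valence}
In a $2D$-sparse gluing, all valences are at least $3$. At most one of the six edges of a tetrahedron $T$ has valence $\leq D$, and none does if $T$ lies on a twisted cycle of length $\leq D$.
\end{lemma}

\begin{proof}
Turning around an edge of $T$ of valence $d$ gives a closed walk of length $d$ that never backtracks. The graph is simple, so $d\geq3$. If $d\leq D$, the walk traces a connected subgraph with at most one cycle and no vertex of degree $1$. This subgraph is thus a cycle. The given edge is its hinge at every step, so the cycle is untwisted. Both remaining claims follow, because $T$ lies on at most one cycle of length $\leq D$.
\end{proof}

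\subsection{The intensity}\label{growthsec}

\begin{lemma}\label{growth}
A nonzero word $w$ of length $k\geq3$ satisfies
\[
2\cosh(l(w)/2)\geq|\tr A_w|\geq\sqrt{2k-1}>2.
\]
In particular $A_w$ is loxodromic, and $\lambda$ is locally finite.
\end{lemma}

\begin{proof}
The first inequality holds because the eigenvalues of $A_w$ have moduli $e^{\pm l(w)/2}$. For the second, recall that $|\tr A_w|^2$ is the trace of $A_w$ acting on $\R^{3,1}$. Rotating $w$, we may assume $w_1\neq0$. Expand $(I+E)\theta^{w_1}\cdots(I+E)\theta^{w_k}$ in the basis $v_0,v_1,v_2,u$. All terms have nonnegative entries, so it suffices to bound the $(u,u)$ entry from below.

The term without $E$ contributes $1$. Consider the term with $E$ exactly in the positions $a<b$, and put $j=w_a+\dots+w_{b-1}$. If $j\neq0$ it contributes $2$, since $E\theta^jEu=2Ev_0$ by \eqref{E}. This happens for the pair $(1,2)$, and for at least one of $(1,b)$ and $(2,b)$ for every $b\geq3$. The total is at least $1+2(k-1)$.
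\end{proof}

We can now compare \eqref{intensity} with \cite{RS}. The words there use the nine letters $S\theta^b,R\theta^b,L\theta^b$, where $R=\theta S\theta$ and $L=\theta^2S\theta^2$. Each such word of length $k\geq3$ with $|\tr|>2$ contributes mass $1/(2k\,3^k)$ at its translation length. (In \cite{RS} these contributions are grouped into equivalence classes.) The nine letters are the elements $\theta^aS\theta^b$, and $\prod_m\theta^{a_m}S\theta^{b_m}$ is conjugate to $A_w$ with $w_m=b_m+a_{m+1}$, indices modulo $k$. Each $w$ arises $3^k$ times. By Lemma \ref{growth}, the trace condition removes only $w=0$. So the two measures agree.

\subsection{Distribution of cycles}
Let $Z_{n,w}$ be the number of cycles of $M_n$ with word $w$.

\begin{prop}\label{poisson}
Fix $K$. The variables $Z_{n,w}$, for $w$ of length $3\leq k\leq K$, converge jointly in distribution to independent Poisson variables $Z_w$ of means $1/(2k)$.
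\end{prop}

\begin{proof}
Condition on the pairing of the faces. The identifications are then independent and uniform. By Lemma \ref{sparse}, the cycles of length at most $K$ are a.a.s.\ disjoint, in which case their words are independent and uniform too. Splitting a Poisson variable of mean $3^k/(2k)$ uniformly into $3^k$ classes gives independent Poisson variables of mean $1/(2k)$. We conclude by Theorem \ref{bollobas}.
\end{proof}

\section{Proof step 2: The length spectrum of $M_n$}\label{step2}

We first construct the metric of a sparse gluing, and then match its short geodesics with twisted cycles. Everything is deterministic until Section \ref{end}.

\subsection{The hyperbolic metric}
We use the following form of Brouwer's fixed point theorem.

\begin{theorem}[Poincar\'e--Miranda, see \cite{Kul}]\label{miranda}
Let $F:\prod_{e=1}^m[0,b_e]\to\R^m$ be continuous. Suppose that, for each $e$, we have $F_e(s)\leq0$ when $s_e=0$ and $F_e(s)\geq0$ when $s_e=b_e$. Then $F$ has a zero.
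\end{theorem}

\begin{prop}\label{metric}
There are a constant $N_0$ and a function $D:(0,3]\to\mathbb N$ with the following property. Every $N_0$-sparse gluing has a hyperbolic metric with totally geodesic boundary in which each tetrahedron is a $T(s)$ with $s\in(0,3]^6$, and each edge of valence greater than $D(\epsilon)$ is shorter than $\epsilon$.
\end{prop}

\begin{proof}
\emph{The angles.} The dihedral angle $\alpha_{01}$ of $T(s)$ at the edge $01$ is the angle between the projections of $v_2$ and $v_3$ to the Euclidean plane $\{v_0,v_1\}^\perp$. The Gram matrix of these projections is $Q/\sinh^2s_{01}$, where, for $p,q\in\{2,3\}$,
\[
Q_{pq}=c_{0p}c_{0q}+c_{1p}c_{1q}+c_{01}(c_{0p}c_{1q}+c_{1p}c_{0q})+(c_{01}^2-1)\Gamma_{pq}.
\]
Hence
\begin{equation}\label{angle}
\cos\alpha_{01}=Q_{23}/\sqrt{Q_{22}Q_{33}}.
\end{equation}
This formula and its relabellings define continuous functions $\alpha_{ij}$ wherever $\Gamma(s)$ has signature $(3,1)$, even if some lengths vanish. If $s_{01}>0$, the two projections are linearly independent, so $0<\alpha_{01}<\pi$. If $s_{01}=0$, then $Q_{pq}=(c_{0p}+c_{1p})(c_{0q}+c_{1q})$, so $\alpha_{01}=0$.

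Suppose that all lengths except $s_{01}$ vanish. Then
\[
\det\Gamma(s)=-8(1+c_{01}),\qquad \cos\alpha_{01}=\frac{3-c_{01}}{1+c_{01}}.
\]
The determinant never vanishes, so the signature remains that of $\Gamma(0)$, namely $(3,1)$. Since $\cosh3>7$, we have $\alpha_{01}>2\pi/3$ at $s_{01}=3$. By continuity there is $\delta\in(0,3)$ such that, on the compact set
\[
\mathcal K=\{s\in[0,3]^6:\text{ at most one coordinate exceeds }\delta\},
\]
the signature is $(3,1)$, and $s_{ij}=3$ implies $\alpha_{ij}>2\pi/3$. By compactness there is an integer $D(\epsilon)$ such that, on $\mathcal K$,
\begin{equation}\label{lower}
s_{ij}\geq\epsilon\quad\Longrightarrow\quad\alpha_{ij}\geq2\pi/D(\epsilon).
\end{equation}

\emph{The lengths.} Take $N_0=2D(\delta)$. For each edge $e$ of the gluing, let $b_e=3$ if its valence is at most $D(\delta)$, and $b_e=\delta$ otherwise. By Lemma \ref{valence}, any choice of lengths $s_e\in[0,b_e]$ gives every tetrahedron a length vector in $\mathcal K$. Let $\Theta_e$ be the resulting sum of the angles around $e$.

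If $s_e=0$, then $\Theta_e=0$. If $s_e=b_e=3$, there are at least three angles, each greater than $2\pi/3$, so $\Theta_e>2\pi$. If $s_e=b_e=\delta$, then $\Theta_e>2\pi$ by \eqref{lower}. Theorem \ref{miranda} gives lengths with $\Theta_e=2\pi$ for every $e$. They are positive because $\Theta_e\neq0$, and \eqref{lower} gives the claim on edges of large valence.

A right-angled hexagon is determined by three alternate sides, so the faces can be glued by isometries. The angles around each edge sum to $2\pi$, and the triangles are orthogonal to the faces. The result is therefore a hyperbolic metric with totally geodesic boundary (see also \cite{FP}).
\end{proof}

By Mostow rigidity this metric is unique up to isometry. From now on, $M$ is an $N_0$-sparse gluing with this metric. Working in one component at a time, we may assume it connected.

\subsection{From geodesics to cycles}
The universal cover $\widetilde M$ is the complement in $\HH^3$ of a family of disjoint open half-spaces. We call the planes bounding them \emph{boundary planes}. Since $\partial M$ has a collar, any two of them are at positive distance, and so have a unique common perpendicular. Seen from a point at distance $t$, a half-space covers the fraction $(1-\tanh t)/2$ of the visual sphere. Summing over the boundary planes gives
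\begin{equation}\label{visual}
\sum_\Pi\big(1-\tanh d(y,\Pi)\big)\leq2\qquad\text{for all }y\in\widetilde M.
\end{equation}

\begin{lemma}\label{packing}
For every $r>0$ there is an integer $B(r)$, independent of $M$, such that at most $B(r)$ tetrahedra come within distance $r$ of any given closed geodesic of length at most $r$.
\end{lemma}

\begin{proof}
Lift the geodesic to a segment $[x,gx]$, where $g\neq1$ is a deck transformation. Each tetrahedron in question has a lift $T$ containing a point $y$ within $r$ of this segment. Then $d(x,y)\leq2r$ and $d(y,gy)\leq3r$. Fix $\eta>0$, depending only on $r$, such that
\[
2\tanh\eta<1-\tanh(3r+\eta).
\]

We claim that at most one boundary plane is within $\eta$ of $y$. Suppose that two of them, $\Pi$ and $\Pi'$, are. By \eqref{visual}, no third one is within $3r+\eta$ of $y$. But $g\Pi$ and $g\Pi'$ are within that distance. So $g$ preserves the pair $\{\Pi,\Pi'\}$ and fixes the midpoint of their common perpendicular, which is impossible.

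Let $v_i$ be the vectors defining $T$. They are the outward unit normals of four boundary planes $\Pi_i$. Write $y=\sum t_iv_i$, numbered so that $t_0\geq t_1\geq t_2\geq t_3\geq0$, and put
\[
h_i=\sinh d(y,\Pi_i)=-\langle y,v_i\rangle=-t_i+\sum_{j\neq i}c_{ij}t_j.
\]
We have $\sum t_ih_i=-\langle y,y\rangle=1$, and $h_0+h_1\geq\eta$ by the claim. Thus $t_1\leq1/\eta$. With $C=3\cosh3$, the inequality $h_0\geq0$ gives $t_0\leq Ct_1$. Hence $h_i\leq Ct_0\leq C^2/\eta$ for all $i$.

So all four planes $\Pi_i$ are within $2r+C^2/\eta$ of $x$. By \eqref{visual}, the number of such boundary planes is bounded in terms of $r$. Since $T$ is determined by its four planes, the lemma follows.
\end{proof}

\begin{prop}\label{tocycle}
Suppose that $M$ is also $B(r)$-sparse, and let $\gamma$ be a primitive closed geodesic of length at most $r$. Then exactly one cycle has all its tetrahedra within distance $r$ of $\gamma$. This cycle is twisted, has length at most $B(r)$, and is freely homotopic to $\gamma$ up to orientation.
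\end{prop}

\begin{proof}
Let $H$ be the subgraph induced by the tetrahedra that meet the closed $r$-neighbourhood of $\gamma$. It is connected, because this neighbourhood is connected and the tetrahedra containing any given point span a connected subgraph. By Lemma \ref{packing}, it contains at most one cycle.

Push $\gamma$ slightly off the edges and make it transverse to the faces. A small push meets no new tetrahedron, so $\gamma$ is freely homotopic to a closed walk in $H$. As $\gamma$ is not null-homotopic, $H$ does contain a cycle, this cycle is twisted, and $\gamma$ is homotopic to a power of it. The exponent is $\pm1$ because $\gamma$ is primitive.
\end{proof}

\subsection{From cycles to geodesics}

\begin{prop}\label{togeodesic}
Given $K$ and $\epsilon>0$, there is $N$ such that the following holds if $M$ is $N$-sparse. Each twisted cycle $\sigma$ of length at most $K$ is freely homotopic to a primitive closed geodesic $\gamma_\sigma$, whose length satisfies
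\[
|l(\gamma_\sigma)-l(w(\sigma))|<\epsilon.
\]
Distinct such cycles give distinct geodesics.
\end{prop}

\begin{proof}
Write $w=w(\sigma)$. With the numbering of Section \ref{words}, let $s^1,\dots,s^k$ be the length vectors of the tetrahedra of $\sigma$. By Lemma \ref{valence} and Proposition \ref{metric}, they tend to $0$ as $N\to\infty$, uniformly in $M$ and $\sigma$.

For $s$ near $0$, choose the basis defining $T(s)$ continuously in $s$, starting from that of $O$. Let $g_m$ be the orientation-preserving isometry that glues the entry face of $T(s^{m+1})$ to the exit face of $T(s^m)$. It is determined by sending the three vectors of one face to the corresponding vectors of the other. So it depends continuously on the lengths, and it equals $S\theta^{w_m}$ when they vanish. The successive lifts of the tetrahedra of $\sigma$ are $g_1\cdots g_{m-1}T(s^m)$, and the holonomy of $\sigma$ is $g_1\cdots g_k$.

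As $N\to\infty$, the centres of these lifts converge, and the holonomy tends to $A_w$. The latter is loxodromic by Lemma \ref{growth}, so the translation length and the axis converge too. Only finitely many words are involved. For large $N$, we therefore get a closed geodesic $\gamma_\sigma$ homotopic to $\sigma$ with the required length. We also get $r$, depending only on $K$, such that $l(\gamma_\sigma)\leq r$ and every tetrahedron of $\sigma$ is within $r$ of $\gamma_\sigma$.

Take $N\geq B(r)$ as well, and apply Proposition \ref{tocycle} to the primitive geodesic $\gamma$ underlying $\gamma_\sigma$. The unique cycle it provides must be $\sigma$. Thus $\sigma$ is homotopic to $\gamma$ and is determined by $\gamma$. This proves both primitivity and injectivity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
Local finiteness is part of Lemma \ref{growth}, and hyperbolicity follows from Lemma \ref{sparse} and Proposition \ref{metric}. With independent variables $Z_w$ as in Proposition \ref{poisson}, the Poisson process of intensity $\lambda$ is $\sum_{w\neq0}Z_w\delta_{l(w)}$. By the usual criterion for convergence of point processes \cite[Theorem 16.16]{Kal}, it remains to prove that
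\[
\sum_{\gamma\text{ primitive}}f(l(\gamma))\ \xrightarrow{\ d\ }\ \sum_{w\neq0}Z_wf(l(w))
\]
for every continuous function $f$ on $\R_{\geq0}$ supported in some interval $[0,r]$.

By Lemma \ref{growth}, we can choose $K\geq B(r)$ such that $l(w)>r$ for all nonzero words longer than $K$. Let $\sigma$ range over the twisted cycles of length at most $K$. For each $\epsilon>0$, Lemma \ref{sparse} shows that Propositions \ref{tocycle} and \ref{togeodesic} a.a.s.\ apply to $M_n$. The $\gamma_\sigma$ are then distinct primitive closed geodesics, and they include all those of length at most $r$. Hence, a.a.s.,
\[
\sum_{\gamma\text{ primitive}}f(l(\gamma))=\sum_\sigma f(l(\gamma_\sigma)),
\qquad |l(\gamma_\sigma)-l(w(\sigma))|<\epsilon.
\]
The number of cycles $\sigma$ is bounded in probability, $f$ is uniformly continuous, and $\epsilon$ is arbitrary. So the difference between this sum and
\[
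\sum_\sigma f(l(w(\sigma)))=\sum_{w\neq0}Z_{n,w}f(l(w))
\]
tends to $0$ in probability. Proposition \ref{poisson} finishes the proof.\qed

\appendix
\section{Intervals ending at an atom}\label{app}

We show that the condition on endpoints stated after Theorem \ref{main} cannot be removed.

\begin{prop}
There is an atom $a$ of $\lambda$ such that, for every $b\geq a$, the count $C_{[a,b]}(M_n)$ fails to converge to the Poisson law of mean $\lambda([a,b])$.
\end{prop}

\begin{proof}
Take $w=(1,-1,0,\dots,0)$ of large fixed length $k$, and $a=l(w)$. Then $2\cosh(a/2)=|\tr A_w|=k+1$. We show that, with probability bounded below, some cycle $\sigma$ carrying $w$ has $l(\gamma_\sigma)<a$. This suffices. Indeed, the inequality $C_{[a,b]}\leq C_{[a-\epsilon,b+\epsilon]}$ is then strict with probability bounded below, while for small $\epsilon$ its right-hand side converges to that Poisson law. The constants below do not depend on $k$ or $n$.

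\emph{The length.} We have $\det Q=-\sinh^2(s_{01})\det\Gamma(s)$, so \eqref{angle} gives
\[
\sin\alpha_{01}=\sinh(s_{01})\sqrt{-\det\Gamma(s)/(Q_{22}Q_{33})}.
\]
On $\mathcal K$, the square root is a smooth positive function of the $c_{ij}$, equal to $1$ at $s=0$. Hence $\alpha_{ij}\asymp s_{ij}$ and $\alpha_{ij}=s_{ij}(1+O(|s|^2))$ there. In particular, an edge of valence $d$ has length $\asymp1/d$. Let $1/\rho_m$ be the least valence of an edge of $T_m$, and put $\Delta=\rho_2^2+\frac1k\sum_m\rho_m^2$.

The edge $13$ of $T_2$, the hinges of $T_3,\dots,T_k,T_1$, and the edge $01$ of $T_2$ are consecutive around one edge of $M_n$. Let $h$ be its length, and let $\Phi\leq2\pi$ be the sum of these $k+1$ angles. Then $\Phi=(k+1)h(1+O(\Delta))$. Also $\Phi\gtrsim k/n$, since valences are at most $6n$. In the face $013$ of $T_2$, the side between the edges $01$ and $13$ closes up to a geodesic loop in $\partial M_n$. This loop is homotopic to $\sigma$ and has a corner of angle $\Phi$. Its length $p$ satisfies $\sinh(p/2)\sinh h=\cosh(s_{03}/2)$ by the hexagon formula, so $h\cosh(p/2)=1+O(\Delta)$. Its holonomy is a translation by $p$ followed by a rotation by $\pi-\Phi$. Thus, for some constant $C$,
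\begin{equation}\label{shorter}
2\cosh\frac{l(\gamma_\sigma)}2=2\cosh\frac p2\,\sin\frac\Phi2
\leq(k+1)(1+C\Delta)\Big(1-\frac{k^2}{Cn^2}\Big).
\end{equation}

\emph{The valences.} In the unconditioned model, condition on a given cycle with word $w$. Reveal the partners of its $2k$ free faces. They a.a.s.\ lie in distinct new tetrahedra, and we condition on this too. At this point no edge has closed up, and every edge links two \emph{distinct} free faces. This remains true when a free face is glued to one more than two links away, a condition that excludes at most $9$ partners. Revealing the gluings around a given edge one at a time, we find that its valence is at most $d$ with probability $O(d/n)$, for $d\leq n$.

It follows that $\mathbb E[(n\rho_m)^{4/5}]=O(1)$. By Markov's inequality, outside an event of probability $O(k^{-1/10})$ we have $n\rho_2\leq k^{1/8}$ and $\sum_m(n\rho_m)^{4/5}\leq k^{11/10}$. Then $\sum_m(n\rho_m)^2\leq k^{11/4}$, and so $n^2\Delta\leq2k^{7/4}$.

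The expected number of cycles carrying $w$, for some starting point and direction, is at most $1+o(1)$. So the probability that one of them violates this bound is $O(k^{-1/10})+o(1)$, also in $M_n$. On the other hand, $w$ has $k$ distinct rotations, so by Proposition \ref{poisson} such a cycle exists with probability at least $1-e^{-1/2}-o(1)$. For large $k$, the bound on $\Delta$ and \eqref{shorter} give $l(\gamma_\sigma)<a$ with probability bounded below.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas} A. Basmajian, \emph{The orthogonal spectrum of a hyperbolic manifold}, Amer. J. Math. 115 (1993).

\bibitem{Bol} B. Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. 1 (1980).

\bibitem{BM} R. Brooks and E. Makover, \emph{Random construction of Riemann surfaces}, J. Differential Geom. 68 (2004).

\bibitem{CFMP} F. Costantino, R. Frigerio, B. Martelli and C. Petronio, \emph{Triangulations of 3-manifolds, hyperbolic relative handlebodies, and Dehn filling}, Comment. Math. Helv. 82 (2007).

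\bibitem{FGH} K. Feng, H. Ge and B. Hua, \emph{Combinatorial Ricci flows and the hyperbolization of a class of compact 3-manifolds}, Geom. Topol. 26 (2022).

\bibitem{FLW} K. Feng, A. Lin and L. Wu, \emph{The sharp valence bound for geometric ideal triangulations}, arXiv:2612.24869.

\bibitem{FP} R. Frigerio and C. Petronio, \emph{Construction and recognition of hyperbolic 3-manifolds with geodesic boundary}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{FPS1} D. Futer, J. Purcell and S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).

\bibitem{FPS2} D. Futer, J. Purcell and S. Schleimer, \emph{Effective distance between nested Margulis tubes}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{GLMWY} R. Graham, J. Lagarias, C. Mallows, A. Wilks and C. Yan, \emph{Apollonian circle packings: geometry and group theory I. The Apollonian group}, Discrete Comput. Geom. 34 (2005).

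\bibitem{Kal} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{Kul} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly 104 (1997).

\bibitem{Luo} F. Luo, \emph{A combinatorial curvature flow for compact 3-manifolds with boundary}, Electron. Res. Announc. Amer. Math. Soc. 11 (2005).

\bibitem{LY} F. Luo and T. Yang, \emph{Volume and rigidity of hyperbolic polyhedral 3-manifolds}, J. Topol. 11 (2018).

\bibitem{Pet} B. Petri, \emph{Random regular graphs and the systole of a random surface}, J. Topol. 10 (2017).

\bibitem{PR} B. Petri and J. Raimbault, \emph{A model for random three-manifolds}, Comment. Math. Helv. 97 (2022).

\bibitem{RS} A. Roig-Sanchis, \emph{The length spectrum of random hyperbolic 3-manifolds}, arXiv:2311.04785.

\bibitem{Uem} S. Uemura, \emph{Local combinatorial criteria for geometric hyper-ideal triangulations via combinatorial Ricci flow}, arXiv:2609.34108.

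\end{thebibliography}

\end{document}
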